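\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ku}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\toba}{{\mathcal B}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Ss}{{\mathcal S}}
\newcommand{\Sy}{{\mathfrak S}}
\newcommand{\Br}{{\mathbb B}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\uno}{{\mathbf 1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cx}{\operatorname{cx}}
\newcommand{\svec}{\operatorname{sVec}}
\newcommand{\Vss}{V^{\rm ss}}
\newcommand{\fd}{finite-dimensional}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lema}[theorem]{Lemma}
\newtheorem{mlema}[theorem]{Main Lemma}
\newtheorem{cor}[theorem]{Corollary}
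\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exa}[theorem]{Examples}

\begin{document}

\title[Non-semisimple Yetter-Drinfeld modules]
{The Nichols algebra of a non-semisimple Yetter-Drinfeld module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a Yetter-Drinfeld module with \fd{} Nichols algebra over an
arbitrary Hopf algebra $H$ in characteristic zero. We show that every
extension class occurring in $V$ is nilpotent for the tensor product.
If $\dim H<\infty$, then $V$ moreover lies in the tensor category
generated by its composition factors. We deduce criteria for $V$ to be
semisimple. No classification of Nichols algebras is used.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}\tableofcontents

\section*{Introduction}

{\bf 1.} The main tool to decide whether a Nichols algebra $\toba(V)$
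has finite dimension is its Weyl groupoid. It was constructed in
\cite{AHS} over any Hopf algebra $H$ with bijective antipode, under the
assumption that the Yetter-Drinfeld module $V$ is semisimple. If $H$ is
a semisimple Hopf algebra in characteristic zero, then this assumption
is always satisfied.

However, non-semisimple $H$ cannot be avoided in the classification of
\fd{} Hopf algebras. The coradical of such a Hopf algebra $K$ generates
a Hopf subalgebra $H$, and $K$ has a standard filtration with
$\gr K\simeq R\# H$, where $R$ is a connected graded Hopf algebra in the
category of Yetter-Drinfeld modules over $H$ \cite{AC}. The Nichols
algebra of $V=R^1$ is a subquotient of $R$. Here $H$ is semisimple only
when the coradical of $K$ is already a subalgebra. Otherwise the
category of Yetter-Drinfeld modules is often wild, and one is led to
the following question.

\begin{enumerate}
\item[(S)] Let $\dim H<\infty$ and $\dim\toba(V)<\infty$.
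Is $V$ semisimple?
\end{enumerate}

\medbreak{\bf 2.} A positive answer for a Hopf algebra of dimension 8
was given in \cite{GG}. Andruskiewitsch and Angiono extended it to all
$H$ whose dual is pointed with abelian group of group-likes
\cite[Thm.\,1.2]{AA}. Their approach passes to Nichols algebras of
diagonal type, for which the classification \cite{H} and the defining
relations are available. No such information exists for a general $H$.
In this paper we obtain restrictions on $V$ which hold for all $H$.

\medbreak{\bf 3.} Let $\ku$ be an algebraically closed field of
characteristic zero, and let $\C$ be the category of \fd{}
Yetter-Drinfeld modules over a Hopf algebra $H$ with bijective antipode.
A class $e\in\Ext^n_\C(Y,X)$ has cup powers
$$e^{\ot m}\in\Ext^{mn}_\C(Y^{\ot m},X^{\ot m}).$$
Our first result needs no further hypothesis on $H$.

\begin{thmintro}\label{theo:first}
Let $0\to X\to V\to Y\to 0$ be an exact sequence in $\C$ with class
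$e\in\Ext^1_\C(Y,X)$. If $\toba(V)$ is \fd{} with top degree $N$, then
$$e^{\ot 2^N}=0.$$
The same holds for every class of odd degree in $\Ext_\C(Y,X)$ or in
$\Ext_\C(X,Y)$.
\end{thmintro}

The class $e$ itself need not vanish when $\dim H=\infty$, and the
theorem is false in positive characteristic, see
Examples~\ref{exa:sharp}.

Let $\Vss$ be the direct sum of the composition factors of $V$. For
$M\in\C$ let $\langle M\rangle$ be the full subcategory of subquotients
of finite direct sums of tensor powers of $M$.

\begin{thmintro}\label{theo:second}
If $\dim H<\infty$ and $\dim\toba(V)<\infty$, then
$V\in\langle\Vss\rangle$.
\end{thmintro}

Thus $V$ and $\Vss$ generate the same tensor category. They also
generate the same thick tensor ideal of the derived category, see
Prop.~\ref{prop:thick}. For Question (S) we obtain the following.

\begin{thmintro}\label{theo:third}
Let $\dim H<\infty$ and $\dim\toba(V)<\infty$. Then $V$ is semisimple in
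each of the following cases.
\begin{enumerate}
\item[(a)] The tensor powers of $\Vss$ are semisimple.
\item[(b)] $V$ is projective in $\C$.
\item[(c)] Every non-zero element of degree one in the Yoneda algebra of
the Drinfeld double $D(H)$ has a homogeneous left multiple which is not
nilpotent.
\end{enumerate}
Condition {\rm (c)} holds if $D(H)$ is Morita equivalent to a Koszul
algebra and has finitely generated cohomology.
\end{thmintro}

\medbreak{\bf 4.} All three theorems come from one obstruction. Let $L$
be the super vector space of dimension $1|1$. We show that
\emph{the Nichols algebra of $U\ot L$ is infinite-dimensional for every
braided vector space $U\neq0$}. The reason is that the top component of
a \fd{} Nichols algebra behaves like a line, whereas the components of
$\toba(U\ot L)$ of positive degree are contractible complexes. An
extension class is an odd morphism in the derived category, and its
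image would provide such a $U$. Images do not exist there, so we work
with ideals in the group algebras of the braid groups instead. This is
where nilpotence and the exponent $2^N$ come from.

Several ingredients are classical. Lemma~\ref{lema:top} is a version,
without duals, of the invertibility of the object of integrals
\cite{BKLT}. The contraction is that of the polynomial de Rham complex.
Tensor nilpotence is used as in \cite{T,B}. The filtration in the proof
of Theorem~\ref{theo:second} is modelled on the study of triangular Hopf
algebras in \cite{AEG}. A non-exact braided functor which produces odd
lines was applied to Nichols algebras in \cite{AAHLRV}; there the
characteristic is positive, and the contradiction comes from a
classification theorem.

\medbreak{\bf 5.} We do not settle Question (S) in full. Theorem
\ref{theo:third} reduces it to Condition (c), which concerns only the
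algebra $D(H)$ and involves neither braidings nor Nichols algebras. We
do not know whether (c) holds for every $H$. Nor do we address whether
$R$ is generated in degree one.

\medbreak{\bf 6.} Sect.~\ref{section:prelim} fixes the notation. The
obstruction is established in Sect.~\ref{section:top}.
Theorems~\ref{theo:first} and \ref{theo:second} are proved in
Sect.~\ref{section:ext}. Sect.~\ref{section:appl} contains the proof of
Theorem~\ref{theo:third} and some further consequences.

\section{Preliminaries}\label{section:prelim}

\subsection{Notation}
By a \emph{braided category} we mean a $\ku$-linear additive braided
monoidal category with bilinear tensor product. It need not be abelian
or rigid. The braiding is denoted by $c$ and the unit object by $\uno$;
associativity constraints are omitted. Finite tensor categories are
understood as in \cite{EGNO}.

An object $W$ is \emph{transparent} if $c_{X,W}c_{W,X}=\id$ for all $X$.
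An \emph{odd line} is an invertible transparent object $\pi$ with
$c_{\pi,\pi}=-\id$. A morphism $f$ is \emph{tensor nilpotent} if
$f^{\ot m}=0$ for some $m\ge1$. In a finite tensor category the image of
$f^{\ot m}$ is the $m$-th tensor power of the image of $f$. Hence there
the only tensor nilpotent morphisms are the zero morphisms.

\subsection{Braid groups}
Let $\Br_n$ be the braid group on $n$ strands and $1_n$ its unit.
Juxtaposition of braids gives algebra maps
$\ku\Br_a\ot\ku\Br_b\to\ku\Br_{a+b}$, and we write $x\ot y$ also for
the image of $x\ot y$. The braid $c_{a,b}$, which moves $a$ strands
across $b$ strands, satisfies
\begin{equation}\label{eq:natural}
c_{a,b}\,(x\ot y)=(y\ot x)\,c_{a,b},\qquad
x\in\ku\Br_a,\ y\in\ku\Br_b.
\end{equation}
If $X$ is an object of a braided category, then $x\in\ku\Br_n$ acts on
$X^{\ot n}$ by an endomorphism $x_X$ which is natural in $X$.

\begin{definition}
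A \emph{braid ideal} is a sequence $I=(I_n)_{n\ge0}$ of two-sided ideals
$I_n\subset\ku\Br_n$ such that $I_a\ot 1_b\subset I_{a+b}$ for all
$a,b$.
\end{definition}

By \eqref{eq:natural}, a braid ideal also satisfies
$1_b\ot I_a\subset I_{a+b}$. Hence it defines a braided category
$\D_I$. Its objects are the finite direct sums of the tensor powers of a
symbol $U$, one has $\End(U^{\ot n})=\ku\Br_n/I_n$, and there are no
non-zero morphisms between different powers of $U$.

\subsection{Nichols algebras}
Let $\Sy_n\in\ku\Br_n$ be the quantum symmetrizer, that is, the sum of
the Matsumoto lifts of all permutations of $n$ letters. Let $X$ be an
object of a braided category. The graded object $(X^{\ot n})_{n\ge0}$
has two structures of graded Hopf algebra: the tensor algebra $T(X)$,
whose product is concatenation and in which $X$ is primitive, and the
shuffle algebra $T^c(X)$, whose coproduct is deconcatenation. The map
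$$\Sy=(\Sy_n)_{n\ge0}:T(X)\to T^c(X)$$
is a morphism of Hopf algebras \cite{Sch}. In particular, if $\Sy_n$
vanishes on $X^{\ot n}$, then $\Sy_m$ vanishes on $X^{\ot m}$ for all
$m\ge n$. The antipode $\Ss$ of $T(X)$ is given in degree $n$ by an
element $\Ss_n\in\ku\Br_n$ which does not depend on $X$.

For $V\in\C$, or for a braided vector space $V$, one has
$\toba^n(V)=V^{\ot n}/\ker\Sy_n$. If $V$ is a Yetter-Drinfeld submodule
of the primitive elements of a \fd{} braided Hopf algebra, then
$\dim\toba(V)<\infty$. Indeed, the subalgebra generated by $V$ is
filtered by the powers of $\ku+V$, and its associated graded Hopf
algebra maps onto $\toba(V)$.

\begin{lema}\label{lema:gr}
Let $V\in\C$ with $\toba^{n}(V)=0$. Then $\toba^n(V')=0$ if $V'$ is a
subquotient of $V$, or of the graded object associated to a finite
filtration of $V$.
\end{lema}

\begin{proof}
The action of $\Sy_n$ is natural, and
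$(\gr V)^{\ot n}\simeq\gr(V^{\ot n})$ as representations of $\Br_n$.
\end{proof}

\subsection{The derived category}\label{subsection:derived}
The tensor product of $\C$ is exact. Hence the bounded derived category
$D^b(\C)$ is a braided category, with the usual Koszul signs in the
braiding. It is rigid, and $\ku[n]$ is an odd line if $n$ is odd. We
identify $\Ext^n_\C(Y,X)$ with $\Hom(Y[-n],X)$. The cup powers of a
class are then, up to sign, the tensor powers of the corresponding
morphism.

\section{The top degree of a Nichols algebra}\label{section:top}

\subsection{The braiding of the top component}

\begin{lema}\label{lema:top}
Let $X$ be an object of a braided category and $N\ge1$. If $\Sy_{N+1}$
vanishes on $X^{\ot(N+1)}$, then on $X^{\ot 2N}$ one has
\begin{equation}\label{eq:top}
(\Sy_N\ot\Sy_N)\,c_{N,N}=\Sy_N\ot\Sy_N\Ss_N.
\end{equation}
\end{lema}

\begin{proof}
Let $A=T(X)$, and let $C=T^c(X)\ot T^c(X)$ be the braided tensor product
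algebra, with multiplication $\mu$. Let $i_1,i_2:A\to C$ be $\Sy$
followed by the inclusion of the first and of the second factor,
respectively. Put $\delta=\Delta\Sy=(\Sy\ot\Sy)\Delta$. These three maps
are algebra maps. In the convolution algebra we have $\delta=i_1*i_2$,
and therefore $i_1=\delta*(i_2\Ss)$. It follows that on $A\ot A$
$$\mu(\delta\ot i_1)=\mu(\delta\mu_A\ot i_2\Ss)(\id\ot\Delta).$$
We restrict this equation to $A^N\ot A^N$. If $j\ge1$, then
$\delta\mu_A=\Delta\Sy\mu_A$ vanishes on $A^N\ot A^j$. So only the
component $\Delta_{0,N}$ contributes to the right-hand side, and
$$\mu(\delta\ot i_1)=\mu(\delta\ot i_2\Ss)\qquad\text{on }A^N\ot A^N.$$
Now compare the components of bidegree $(N,N)$ in $C$. On the left,
$i_1$ has bidegree $(N,0)$, so $\delta$ contributes its component of
bidegree $(0,N)$. The result is $c_{N,N}(\Sy_N\ot\Sy_N)$. On the right,
$\delta$ contributes its component of bidegree $(N,0)$, and the result
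is $\Sy_N\ot\Sy_N\Ss_N$. The claim follows by \eqref{eq:natural}.
\end{proof}

\subsection{Even and odd copies of an object}
Let $L=\ku v_0\oplus\ku v_1$ with the braiding
$v_i\ot v_j\mapsto(-1)^{ij}v_j\ot v_i$. We denote by $\tau_\beta$ the
action of $\beta\in\Br_n$ on $L^{\ot n}$, and consider the algebra map
$$\rho:\ku\Br_n\to\ku\Br_n\ot\End(L^{\ot n}),\qquad
\beta\mapsto\beta\ot\tau_\beta\quad(\beta\in\Br_n).$$
Using the monomial basis of $L^{\ot n}$, we regard $\rho(x)$ as a matrix
with entries in $\ku\Br_n$. For two such matrices $s$ and $t$, over
$\ku\Br_a$ and $\ku\Br_b$, let $s\ot t$ be their Kronecker product. Its
entries are the elements $x\ot y\in\ku\Br_{a+b}$, where $x$ is an entry
of $s$ and $y$ is an entry of $t$. Then
$$(s\ot t)(s'\ot t')=ss'\ot tt',\qquad\rho(x\ot y)=\rho(x)\ot\rho(y).$$

\begin{mlema}\label{lema:main}
Let $N\ge0$. If a braid ideal $I$ contains all entries of
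$\rho(\Sy_{N+1})$, then $1_{2^N}\in I_{2^N}$.
\end{mlema}

\begin{proof}
We use induction on $N$. The case $N=0$ holds since $\rho(\Sy_1)$ is the
identity matrix. Let $N\ge1$ and $s=\rho(\Sy_N)$. We write $\equiv$ for
entrywise congruence modulo $I$, and claim that
\begin{equation}\label{eq:square}
s\ot s\equiv0.
\end{equation}

The elements $x$ with $\rho(x)\equiv0$ form a braid ideal $J$, and
$\Sy_{N+1}\in J_{N+1}$. Lemma~\ref{lema:top}, applied to the generator
of $\D_J$, gives
\begin{equation}\label{eq:toprho}
(s\ot s)\,\rho(c_{N,N})\equiv s\ot s\rho(\Ss_N).
\end{equation}
Let $p_k\in\End(L^{\ot N})$ be the projection onto the span of the
monomials with exactly $k$ factors $v_1$; thus $p_k=0$ unless
$0\le k\le N$. The $p_k$ commute with $\rho(\ku\Br_N)$. Put $s_k=sp_k$.
Since $c_{N,N}$ acts on $L^{\ot N}\ot L^{\ot N}$ by the flip, up to
signs, we have
$$\rho(c_{N,N})(p_l\ot p_k)=(p_k\ot p_l)\rho(c_{N,N}).$$
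Let $k\neq l$, and multiply \eqref{eq:toprho} by $p_k\ot p_l$ on the
left and by $p_l\ot p_k$ on the right. The right-hand side becomes zero,
because $p_ksp_l=0$. The left-hand side becomes
$(s_k\ot s_l)\rho(c_{N,N})$. As $\rho(c_{N,N})$ is invertible,
\begin{equation}\label{eq:offdiag}
s_k\ot s_l\equiv0\qquad\text{for all }k\neq l.
\end{equation}

To treat $k=l$, define $z,u,u'\in\End L$ by $zv_i=(-1)^iv_i$,
$uv_0=v_1$, $u'v_1=v_0$ and $uv_1=u'v_0=0$. Let
$$d=\sum_{i=1}^Nz^{\ot(i-1)}\ot u\ot\id^{\ot(N-i)},\qquad
d'=\sum_{i=1}^Nz^{\ot(i-1)}\ot u'\ot\id^{\ot(N-i)}.$$
These are the actions on $L^{\ot N}$ of two odd elements of the Lie
superalgebra $\mathfrak{gl}(1|1)$. They commute with all $\tau_\beta$,
hence with $s$, and they satisfy
$$dp_k=p_{k+1}d,\qquad d'p_k=p_{k-1}d',\qquad dd'+d'd=N\id.$$
Therefore $Ns_k=d\,s_{k-1}d'+d's_{k+1}d$, and by \eqref{eq:offdiag}
\begin{align*}
N\,s_k\ot s_k={}&(d\ot\id)(s_{k-1}\ot s_k)(d'\ot\id)\\
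&+(d'\ot\id)(s_{k+1}\ot s_k)(d\ot\id)\equiv0.
\end{align*}
Since $N\neq0$ in $\ku$ and $s=\sum_ks_k$, this proves
\eqref{eq:square}.

Let $I'$ be the braid ideal generated by $I$ and the entries of $s$.
Modulo $I$ it is spanned by the elements $\beta(x\ot1_a)\beta'$, where
$\beta,\beta'$ are braids and $x$ is an entry of $s$. If $x$ and $y$ are
entries of $s$, then $x\ot1_a\ot y\ot1_b$ is conjugate to
$x\ot y\ot1_{a+b}$, which lies in $I$ by \eqref{eq:square}. Hence
$I'_m\ot I'_n\subset I_{m+n}$ for all $m,n$. The induction hypothesis
applies to $I'$ and gives $1_{2^{N-1}}\in I'_{2^{N-1}}$. We conclude
that $1_{2^N}=1_{2^{N-1}}\ot1_{2^{N-1}}\in I_{2^N}$.
\end{proof}

\begin{cor}\label{cor:UL}
Let $U\neq0$ be a braided vector space, and give $U\ot L$ the tensor
product of the two braidings. Then $\toba^n(U\ot L)\neq0$ for all $n$.
\end{cor}

\begin{proof}
The annihilators of the $\ku\Br_n$-modules $U^{\ot n}$ form a braid
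ideal which contains no $1_n$. Now apply Main Lemma~\ref{lema:main}.
\end{proof}

\section{Extensions of Yetter-Drinfeld modules}\label{section:ext}

\subsection{Odd morphisms}

\begin{theorem}\label{theo:odd}
Let $\D$ be a braided category with an odd line $\pi$, and let
$f:Y\to X$ be a morphism in $\D$. If $\Sy_{N+1}$ vanishes on
$\big(X\oplus(Y\ot\pi)\big)^{\ot(N+1)}$, then $f^{\ot2^N}=0$.
\end{theorem}

\begin{proof}
Let
$$I_n=\{x\in\ku\Br_n\,|\,f^{\ot n}x_Y=0\}.$$
This is a two-sided ideal, since $f^{\ot n}x_Y=x_Xf^{\ot n}$ for all
$x$. Clearly $I_a\ot1_b\subset I_{a+b}$, so $I$ is a braid ideal.

Let $P=\uno\oplus\pi$ and $n=N+1$. The morphism $f\ot\id_P$ is the
composition
$$Y\oplus(Y\ot\pi)\xrightarrow{\ f\oplus\id\ }X\oplus(Y\ot\pi)
\xrightarrow{\ \id\oplus(f\ot\id)\ }X\oplus(X\ot\pi).$$
By naturality of $\Sy_n$ and the assumption on the middle term,
\begin{equation}\label{eq:factor}
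(f\ot\id_P)^{\ot n}\,(\Sy_n)_{Y\ot P}=0.
\end{equation}
Since $P$ is transparent, the braiding gives an isomorphism
$(Y\ot P)^{\ot n}\simeq Y^{\ot n}\ot P^{\ot n}$, natural in $Y$, under
which a braid $\beta$ acts as $\beta_Y\ot\beta_P$. The object
$P^{\ot n}$ is a direct sum of powers of $\pi$, indexed by the monomials
of $L^{\ot n}$, and the matrix of $\beta_P$ is $\tau_\beta$. Thus
\eqref{eq:factor} says that every entry $x$ of $\rho(\Sy_n)$ satisfies
$(f^{\ot n}x_Y)\ot\id_{\pi^{\ot k}}=0$ for some $k$. As $\pi$ is
invertible, $x\in I_n$. By Main Lemma~\ref{lema:main} we have
$1_{2^N}\in I_{2^N}$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:first}]
By Lemma~\ref{lema:gr}, $\Sy_{N+1}$ vanishes on
$(X\oplus Y)^{\ot(N+1)}$. Let $n$ be odd and let $e:Y[-n]\to X$ be a
morphism in $D^b(\C)$. Since $Y[-n]\ot\ku[n]\simeq Y$,
Theorem~\ref{theo:odd} applies with $\pi=\ku[n]$. The argument is
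symmetric in $X$ and $Y$.
\end{proof}

\subsection{Nilpotent Hopf ideals}
Let $(D,\mathcal R)$ be a \fd{} quasitriangular Hopf algebra. Its \fd{}
modules form a braided finite tensor category, where $c_{M,M'}$ is the
action of $\mathcal R$ followed by the flip. Let $J$ be a nilpotent Hopf
ideal of $D$ and $D_0=D/J$. Then $\gr D=\oplus_{n\ge0}J^n/J^{n+1}$ is a
graded Hopf algebra. By \cite{Ra}, $\gr D=R\#D_0$, where $R$ is a
connected graded Hopf algebra in the category of Yetter-Drinfeld modules
over $D_0$. Let $W=R^1$. Then $D_0$ acts on $W$ by the adjoint action,
$J/J^2=WD_0$, and
$$\Delta(x)=x\ot1+x_{(-1)}\ot x_{(0)}\qquad\text{in }\gr D\ot\gr D,
\quad x\in W.$$
The image of $\mathcal R$ in $D_0\ot D_0$ is again denoted by
$\mathcal R$. It is an $R$-matrix for both $D_0$ and $\gr D$. Let
$\C_0$ be the braided category of \fd{} $D_0$-modules.

\begin{lema}\label{lema:transparent}
The object $W$ is transparent in $\C_0$, and $(\Sy_n)_W=0$ in $\C_0$ for
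large $n$.
\end{lema}

\begin{proof}
Let $x\in W$. The components of bidegree $(0,1)$ and $(1,0)$ of the
equation $\mathcal R\Delta(x)=\Delta^{\rm op}(x)\mathcal R$ give
\begin{equation}\label{eq:coaction}
x_{(-1)}\ot x_{(0)}=\mathcal R^{-1}(1\ot x)\mathcal R
=\mathcal R_{21}(1\ot x)\mathcal R_{21}^{-1}.
\end{equation}
Recall that
$(\id\ot\Delta)(\mathcal R^{-1})=\mathcal R_{12}^{-1}\mathcal R_{13}^{-1}$
and $(\id\ot\Ss)(\mathcal R^{-1})=\mathcal R$. Hence the middle term of
\eqref{eq:coaction} equals $\mathcal R^{-1}\cdot(1\ot x)$, where the
second tensor factor acts by the adjoint action. The same computation
for the $R$-matrix $\mathcal R_{21}^{-1}$ shows that the last term
equals $\mathcal R_{21}\cdot(1\ot x)$. So for every $M\in\C_0$ the map
$$W\ot M\to M\ot W,\qquad x\ot m\mapsto x_{(-1)}\cdot m\ot x_{(0)},$$
coincides with both $c_{M,W}^{-1}$ and $c_{W,M}$. Thus $W$ is
transparent, and $c_{W,W}$ is the braiding of $W$ as a Yetter-Drinfeld
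module. The last claim holds because $W$ consists of primitive elements
of $R$ and $\dim R<\infty$.
\end{proof}

\begin{lema}\label{lema:functor}
There are a braided finite tensor category $\D$, an odd line $\pi\in\D$
with $\pi\ot\pi\simeq\uno$, and an exact faithful braided tensor functor
$\Phi:\C_0\to\D$ such that $\Phi(W)$ is a direct sum of copies of $\pi$.
\end{lema}

\begin{proof}
Let $\Pi$ be the odd line of $\svec$, and consider
$\widetilde W=W\boxtimes\Pi$ in $\C_0\boxtimes\svec$. This object is
transparent, so it generates a symmetric finite tensor category
$\mathcal E$ of transparent objects. By Deligne's theorem \cite{De},
$\mathcal E$ has a symmetric fiber functor to $\svec$. By
Lemma~\ref{lema:transparent}, some exterior power of $\widetilde W$
vanishes. Hence the image of $\widetilde W$, and then that of every
object of $\mathcal E$, is purely even. Finite group schemes are reduced
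in characteristic zero, so $\mathcal E\simeq\operatorname{Rep}\Gamma$
for a finite group $\Gamma$.

Let $\D$ be the de-equivariantization of $\C_0\boxtimes\svec$ by
$\mathcal E$, that is, the category of modules over the algebra of
functions on $\Gamma$ \cite[Sect.\,8.23]{EGNO}. It is a finite tensor
category, and it is braided because the objects of $\mathcal E$ are
transparent. The free module functor is an exact faithful braided tensor
functor which sends the objects of $\mathcal E$ to multiples of $\uno$.
We let $\Phi$ be its restriction to $\C_0$, and $\pi$ the image of
$\Pi$.
\end{proof}

\begin{theorem}\label{theo:ideal}
Let $V$ be a \fd{} module over a \fd{} quasitriangular Hopf algebra $D$.
If $\dim\toba(V)<\infty$, then every nilpotent Hopf ideal $J$ of $D$
annihilates $V$.
\end{theorem}

\begin{proof}
Suppose that $JV\neq0$. Let $Y=V/JV$ and $X=JV/J^2V$. These are objects
of $\C_0$, and $X\neq0$ because $J$ is nilpotent. The action of $\gr D$
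on $\oplus_nJ^nV/J^{n+1}V$ gives a $D_0$-linear map $W\ot Y\to X$. It is
surjective, since $J/J^2=WD_0$. By Lemma~\ref{lema:functor} there is a
non-zero morphism
$$f:\pi\ot\Phi(Y)\to\Phi(X)$$
in $\D$. By Lemma~\ref{lema:gr}, $\Sy_n$ vanishes for large $n$ on the
$n$-th tensor power of $\Phi(X)\oplus\Phi(Y)$. Since
$\pi\ot\Phi(Y)\ot\pi\simeq\Phi(Y)$, Theorem~\ref{theo:odd} shows that
$f$ is tensor nilpotent. This is impossible in a finite tensor category.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:second}]
We identify $\C$ with the category of \fd{} $D(H)$-modules. For
$M\in\C$, the annihilator $J_M$ of $\oplus_{n\ge0}M^{\ot n}$ is a Hopf
ideal of $D(H)$ \cite{Ri,PQ}. The regular module of $D(H)/J_M$ embeds in
a finite direct sum of tensor powers of $M$. Hence $\langle M\rangle$ is
the category of \fd{} modules over $D(H)/J_M$.

Since $\Vss\in\langle V\rangle$, we have $J_V\subset J_{\Vss}$. Let
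$D=D(H)/J_V$ and $J=J_{\Vss}/J_V$. Every simple $D$-module is a
composition factor of some $V^{\ot n}$, hence of $(\Vss)^{\ot n}$, and
so it is annihilated by $J$. Thus $J$ is a nilpotent Hopf ideal of $D$.
By Theorem~\ref{theo:ideal}, $JV=0$, that is, $V\in\langle\Vss\rangle$.
\end{proof}

\section{Applications}\label{section:appl}

\subsection{Thick ideals and complexity}
A \emph{thick ideal} of $D^b(\C)$ is a full triangulated subcategory
which is closed under direct summands and under tensor products with
arbitrary objects.

\begin{prop}\label{prop:thick}
Let $V\in\C$ with $\dim\toba(V)<\infty$. Then $V$ and $\Vss$ generate
the same thick ideal of $D^b(\C)$.
\end{prop}

\begin{proof}
Clearly $V$ lies in the thick ideal generated by $\Vss$. Let
$\mathcal T$ be the thick ideal generated by $V$. Let $X\subset V$ be a
submodule and $e:(V/X)[-1]\to X$ the corresponding class. The cone of
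$e$ is $V$. Since $e^{\ot m}$ is a composition of morphisms of the form
$\id\ot e\ot\id$, its cone lies in $\mathcal T$. For large $m$ we have
$e^{\ot m}=0$ by Theorem~\ref{theo:first}, and then $X^{\ot m}$ is a
direct summand of this cone. Now $X$ is a direct summand of
$X\ot X^*\ot X$. So $X^{\ot(j-1)}$ is a direct summand of
$X^{\ot j}\ot X^*$ for all $j\ge2$, and descending induction gives
$X\in\mathcal T$. Thus all submodules of $V$ lie in $\mathcal T$, and
hence so do all composition factors.
\end{proof}

Let $\dim H<\infty$, and let $S$ be the direct sum of a set of
representatives of the simple objects of $\C$. The \emph{complexity}
$\cx M$ of $M\in D^b(\C)$ is the least integer $r\ge0$ such that
$\dim\Hom(M,S[n])=O(n^{r-1})$ as $n\to\infty$; it is $\infty$ if there
is no such $r$. Since $D(H)$ is self-injective, an object of $\C$ has
complexity zero if and only if it is projective.

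\begin{cor}\label{cor:cx}
Let $\dim H<\infty$ and $\dim\toba(V)<\infty$. Then $\cx V=\cx\Vss$. In
particular, if $V$ is projective, then it is semisimple.
\end{cor}

\begin{proof}
Since $\Hom(M\ot X,S[n])\simeq\Hom(M,S\ot X^*[n])$, the objects of
complexity at most $r$ form a thick ideal. This gives the first claim by
Prop.~\ref{prop:thick}. If $V$ is projective, then so are all its
composition factors, and a composition series of $V$ splits.
\end{proof}

Here is a test which only requires the ranks of some matrices.

\begin{cor}\label{cor:sweedler}
Let $\dim H<\infty$, and let $H_4\subset D(H)$ be a Hopf subalgebra
isomorphic to Sweedler's Hopf algebra. If $\dim\toba(V)<\infty$, then
$V\simeq\Vss$ as $H_4$-modules. In particular, every element of $H_4$
has the same rank on $V$ and on $\Vss$.
\end{cor}

\begin{proof}
The indecomposable non-projective $H_4$-modules are the two
one-di\-men\-sional ones. So the stable module category of $H_4$ is
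monoidally equivalent to the category of $\Z/2$-graded vector spaces,
and it has no non-zero tensor nilpotent morphisms. Since $H_4$ is
self-injective, its groups $\Ext^n$ with $n\ge1$ are $\Hom$-spaces of
the stable category. Hence by Theorem~\ref{theo:first} the class of any
submodule of $V$ restricts to zero on $H_4$.
\end{proof}

\subsection{The Yoneda algebra of the Drinfeld double}
We keep the assumption $\dim H<\infty$. Let
$$A=\oplus_{n\ge0}A^n=\oplus_{n\ge0}\Ext^n_\C(S,S)$$
be the Yoneda algebra of $D(H)$.

\begin{prop}\label{prop:nil}
Suppose that there is a non-semisimple $V\in\C$ with
$\dim\toba(V)<\infty$. Then there is $0\neq e\in A^1$ such that $ae$ is
nilpotent for every homogeneous $a\in A$.
\end{prop}

\begin{proof}
The module $V$ has a subquotient which is a non-split extension of a
simple module by a simple module. Its Nichols algebra is \fd{} by
Lemma~\ref{lema:gr}. Its class is a non-zero element $e\in A^1$, which
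is tensor nilpotent by Theorem~\ref{theo:first}. Then $g=ae$ is tensor
nilpotent too, say $g^{\ot m}=0$. Using the braiding we get
$$g\ot\id_{S^*}\ot g\ot\dots\ot\id_{S^*}\ot g=0,$$
with $m$ factors $g$. Composing this morphism with $m-1$ coevaluations
and $m-1$ evaluations gives $\pm g^m$. Hence $g^m=0$.
\end{proof}

We say that $D(H)$ has \emph{finitely generated cohomology} if
$\oplus_n\Ext^{2n}_\C(\ku,\ku)$ is a finitely generated algebra and $A$
is a finitely generated module over it. This is conjectured to hold
always \cite{EO}. The image of this algebra in $A$ is central. The next
lemma is a standard argument on algebras which are finite over their
center, compare \cite{SZ}; we include it for completeness.

\begin{lema}\label{lema:koszul}
Assume that $D(H)$ is Morita equivalent to a Koszul algebra and has
finitely generated cohomology. Then for every $0\neq e\in A$ there is a
homogeneous $a\in A$ such that $ae$ is not nilpotent.
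\end{lema}

\begin{proof}
We may replace $A$ by the Yoneda algebra of one non-simple block of
$D(H)$. The basic algebra of this block is Koszul and self-injective. By
\cite[Thm.\,5.1]{MV}, $A$ has finite global dimension $d$, one has
$\Ext^i_A(A^0,A)=0$ for $i\neq d$, and $\Ext^d_A(A^0,A)$ is annihilated
by $A^{\ge1}$. By Noether normalization, $A$ is finite over a central
graded polynomial subalgebra $C$. The local cohomology over $C$ of a
finitely generated graded $A$-module $M$ is
$$H^i(M)=\varinjlim_k\Ext^i_A(A/A^{\ge k},M),$$
see \cite[Lemma 8.2]{AZ}. Therefore $H^i(A)=0$ for $i\neq d$. So $C$ has
$d$ variables, and $A$ is free over $C$.

The $A$-module $\omega=\Hom_C(A,C)$ is free over $C$ as well, and thus
$\Ext^i_A(A^0,\omega)=0$ for $i<d$. Let $P_j\neq0$ be the last term of a
minimal graded projective resolution of $\omega$. The functor
$\Ext^d_A(A^0,-)$ kills the differentials of this resolution, so
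$$\Ext^{d-j}_A(A^0,\omega)\simeq\Ext^d_A(A^0,P_j).$$
The right-hand side is non-zero because $H^d(P_j)\neq0$. Hence $j=0$,
that is, $\omega$ is projective.

Let $F$ be the field of fractions of $C$. By the above, the \fd{}
$F$-algebra $A\ot_CF$ is self-injective. It has finite global dimension,
so it is semisimple, and its regular trace form is non-degenerate. It
contains $A$ and is spanned by the homogeneous elements of $A$. Thus
$ae$ has non-zero trace for some homogeneous $a\in A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:third}]
In case (a) all objects of $\langle\Vss\rangle$ are semisimple, and
Theorem~\ref{theo:second} applies. Case (b) is Cor.~\ref{cor:cx}, and
case (c) follows from Prop.~\ref{prop:nil}. The last assertion is
Lemma~\ref{lema:koszul}.
\end{proof}

\subsection{The role of the hypotheses}

\begin{exa}\label{exa:sharp}
(i). Let $H$ be the group algebra of
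$\langle g\rangle\times\langle h\rangle\simeq\Z/2\times\Z$. Let
$V=\ku^2$ be homogeneous of degree $g$, with $g$ acting by $-\id$ and
$h$ by a unipotent Jordan block. Then $\toba(V)$ is the exterior algebra
of $V$. The module $V$ is not semisimple, although
$\langle\Vss\rangle$ is a semisimple category. So in
Theorem~\ref{theo:first} one cannot conclude that $e=0$, and
Theorem~\ref{theo:second} fails for infinite-dimensional $H$.

(ii). Over a field of characteristic 2, let $H$ be the group algebra of
$\Z/2$, and let $V$ be the regular module with trivial coaction. Then
$\dim\toba(V)=4$. The class of $V$, as an extension of the trivial
module by itself, generates the polynomial ring $H^*(\Z/2,\ku)$. Hence
the conclusions of Theorems~\ref{theo:first} and \ref{theo:second} both
fail.
\end{exa}

\begin{thebibliography}{AAHLRV}

\bibitem[AA]{AA} N. Andruskiewitsch and I. Angiono, \emph{On Nichols
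algebras over basic Hopf algebras}, Math. Z. \textbf{296} (2020);
arXiv:1802.00316.

\bibitem[AAHLRV]{AAHLRV} N. Andruskiewitsch, I. Angiono,
I. Heckenberger, S. Lentner, C. Reiher and L. Vendramin, \emph{Higher
Fomin--Kirillov algebras are infinite-dimensional}, arXiv:2610.10144.

\bibitem[AC]{AC} N. Andruskiewitsch and J. Cuadra, \emph{On the
structure of (co-Frobenius) Hopf algebras}, J. Noncommut. Geom.
\textbf{7} (2013).

\bibitem[AEG]{AEG} N. Andruskiewitsch, P. Etingof and S. Gelaki,
\emph{Triangular Hopf algebras with the Chevalley property}, Michigan
Math. J. \textbf{49} (2001).

\bibitem[AHS]{AHS} N. Andruskiewitsch, I. Heckenberger and
H.-J. Schneider, \emph{The Nichols algebra of a semisimple
Yetter-Drinfeld module}, Amer. J. Math. \textbf{132} (2010).

\bibitem[AZ]{AZ} M. Artin and J. J. Zhang, \emph{Noncommutative
projective schemes}, Adv. Math. \textbf{109} (1994).

\bibitem[B]{B} P. Balmer, \emph{The spectrum of prime ideals in tensor
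triangulated categories}, J. Reine Angew. Math. \textbf{588} (2005).

\bibitem[BKLT]{BKLT} Y. Bespalov, T. Kerler, V. Lyubashenko and
V. Turaev, \emph{Integrals for braided Hopf algebras}, J. Pure Appl.
Algebra \textbf{148} (2000).

\bibitem[De]{De} P. Deligne, \emph{Cat\'egories tensorielles}, Mosc.
Math. J. \textbf{2} (2002).

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik,
\emph{Tensor categories}, Math. Surveys Monogr. \textbf{205}, Amer.
Math. Soc., 2015.

\bibitem[EO]{EO} P. Etingof and V. Ostrik, \emph{Finite tensor
categories}, Mosc. Math. J. \textbf{4} (2004).

\bibitem[GG]{GG} G. A. Garc\'ia and J. M. Jury Giraldi, \emph{On Hopf
algebras over quantum subgroups}, J. Pure Appl. Algebra \textbf{223}
(2019).

\bibitem[H]{H} I. Heckenberger, \emph{Classification of arithmetic root
systems}, Adv. Math. \textbf{220} (2009).

\bibitem[MV]{MV} R. Mart\'inez-Villa, \emph{Graded, selfinjective, and
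Koszul algebras}, J. Algebra \textbf{215} (1999).

\bibitem[PQ]{PQ} D. S. Passman and D. Quinn, \emph{Burnside's theorem
for Hopf algebras}, Proc. Amer. Math. Soc. \textbf{123} (1995).

\bibitem[Ra]{Ra} D. E. Radford, \emph{The structure of Hopf algebras
with a projection}, J. Algebra \textbf{92} (1985).

\bibitem[Ri]{Ri} M. A. Rieffel, \emph{Burnside's theorem for
representations of Hopf algebras}, J. Algebra \textbf{6} (1967).

\bibitem[Sch]{Sch} P. Schauenburg, \emph{A characterization of the
Borel-like subalgebras of quantum enveloping algebras}, Comm. Algebra
\textbf{24} (1996).

\bibitem[SZ]{SZ} J. T. Stafford and J. J. Zhang, \emph{Homological
properties of (graded) Noetherian PI rings}, J. Algebra \textbf{168}
(1994).

\bibitem[T]{T} R. W. Thomason, \emph{The classification of triangulated
subcategories}, Compositio Math. \textbf{105} (1997).

\end{thebibliography}

\end{document}
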